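\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Multivariate Tight Wavelet Frames\\ with a Bounded Number of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
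\maketitle

\begin{abstract}
The known bounds for the number of compactly supported tight frame generators
attached to a multivariate mask grow with the size of the mask. We prove bounds
that do not. In two variables, every sub-QMF mask for a dilation of determinant
$\pm m$ has a tight wavelet frame with $m+1$ generators, and this is optimal. In
$d$ variables, $m+2^d$ generators suffice for masks with non-negative
coefficients, in particular for all box splines. The proofs rest on three results
about trigonometric polynomials. A non-negative one in two variables is a sum of
two hermitian squares. Every unit vector in two variables extends to a unitary
matrix. A strictly positive one in $d$ variables is a sum of $2^{d-1}$ hermitian
squares, which is Pfister's bound without denominators.
\end{abstract}

\noindent{\bf Keywords:} tight wavelet frame, box spline, sum of hermitian
squares, unitary matrix extension, Pythagoras number.\\

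\noindent{\bf Math. Sci. Classification 2020:} 42C40, 11E25, 14P99, 65T60.

\section{Introduction}

Let $M\in\Z^{d\times d}$ be an expanding matrix and $m=|\det M|$. A \emph{mask} is
a trigonometric polynomial $p$ on the torus $\T^d$ with $p(1,\ldots,1)=1$. It
defines a refinable function by $\hat\phi(M^T\omega)=p(z)\hat\phi(\omega)$, where
$z_j=e^{i\omega_j}$. Choose representatives $\alpha_\chi$ of $\Z^d/M\Z^d$,
introduce variables $\xi$ by $\xi^\beta=z^{M\beta}$, and write
$$
 p(z)=\sum_\chi z^{\alpha_\chi}\tilde p_\chi(\xi),\qquad
 f_p=(m^{1/2}\tilde p_\chi)_\chi .
$$
In terms of the column vector $f_p$, the Unitary Extension Principle of Ron and
Shen \cite{RS} asks for an $m\times N$ matrix $U$ of trigonometric polynomials with
\begin{equation}\label{eq:UEP}
 I_m-f_p(\xi)f_p(\xi)^*=U(\xi)U(\xi)^*,\qquad \xi\in\T^d .
\end{equation}
The columns of $U$ then give $N$ compactly supported generators of a tight
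wavelet frame of $L_2(\R^d)$. The subject of this article is the least such $N$,
which we call $N(p)$.

A solution of \eqref{eq:UEP} can only exist under the sub-QMF condition
\begin{equation}\label{eq:f}
 f=1-f_p^*f_p\ge0\quad\text{on }\T^d .
\end{equation}
As in \cite{CPSS2}, $\cS$ is the set of masks satisfying \eqref{eq:f}, $L(p)$ is
the least $L$ such that $f=|h_1|^2+\cdots+|h_L|^2$ with trigonometric polynomials
$h_j(\xi)$, and $\cS_{\rm sos}$ is the set of masks with $L(p)<\infty$. The choice
$U=(I_m-f_pf_p^*,\ f_ph^*)$ gives the inequality of Lai and St\"ockler \cite{LS},
\begin{equation}\label{eq:LS}
 N(p)\le m+L(p).
\end{equation}

For $d=1$ it is classical that $L(p)\le1$ and $N(p)\le m$. For $d\ge2$, the
general bounds known to us all depend on the mask. Charina, Putinar, Scheiderer
and St\"ockler \cite[Theorem 4.2]{CPSS2} decompose $f$ for masks with non-negative
coefficients, using as many squares as there are monomials in $f_p$. For a box
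spline with $r$ distinct directions and $M=2I$, they prove
\cite[Proposition 3.3]{CPSS2}
\begin{equation}\label{eq:old}
 L(p)\le d+(r-d)2^d .
\end{equation}
For $d=2$ this gives $4r-2$ generators, and they reach $5$ for the piecewise
linear three-directional box spline. Hur, Lubberts and Okoudjou \cite{HLO} match
the general box spline bound while gaining vanishing moments. They also obtain a
bound independent of $p$, but for rational wavelet masks, so compact support is
lost.

The situation for sums of squares is similar. A trigonometric polynomial is a
finite sum of hermitian squares if it is strictly positive \cite{Dr04}, or if it
is non-negative and $d=2$ \cite{Sch06}. For $d=2$, two squares suffice in bidegree
$(n,1)$ \cite{Knese}, and a bound growing with the degree is stated in
\cite{Dr25}; see the correction and the matrix version in \cite{DKMV}. Bounds in
terms of $d$ alone are known when denominators are allowed. Pfister's bound is
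$2^d$ real squares, and there are bounds with denominators free of real zeros by
Mah\'e \cite{Mahe} and, on rational surfaces, by Kowalczyk \cite{Kow}. Without
denominators there is no bound in $\R[x,y]$ \cite{CDLR}, nor on many other real
surfaces \cite{BGK}.

In Section \ref{sec:two} we settle the bivariate case. Two hermitian squares
always suffice (Theorem \ref{th:two}), and every unit vector of trigonometric
polynomials extends to a unitary matrix (Theorem \ref{th:ext}). The extension
theorem is known for $d=1$ \cite{LLS}; the multivariate problem is recorded as
open in \cite{Sk}. We deduce that
$$
 N(p)=m-1+L(p)\le m+1\qquad\text{for all }p\in\cS,\quad d=2 .
$$
Thus $5$ generators suffice for every bivariate box spline covered by
\eqref{eq:old}. Exactly $5$ are needed as soon as the directions $(1,0)$, $(0,1)$,
$(1,1)$ occur.

In Section \ref{sec:pos} we show that a strictly positive trigonometric polynomial
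in $d$ variables is a sum of $2^{d-1}$ hermitian squares (Theorem \ref{th:pos}).
In Section \ref{sec:bounds} we admit non-degenerate zeros and prove
$$
 L(p)\le\min\Bigl\{2^d,\ 2^{d-1}+\binom{d+2}{2}\Bigr\}
$$
for all sub-QMF masks with non-negative coefficients (Theorem \ref{th:main}). This
improves \eqref{eq:old} whenever $r>d$. Some hypothesis on $p$ is needed, because
$N(p)$ is unbounded on $\cS_{\rm sos}$ for $d\ge3$. We do not determine the optimal
constant for $d\ge3$; see Remark \ref{rem:limits}.

Our method is to start from a representation with denominators and to remove them
by a long product of unitary or orthogonal matrices of fixed size. The degree
grows in this process, while the number of squares stays the same. The pattern is
that of strong approximation for indefinite quadratic forms, due to Eichler and
Kneser. Trading size for the length of a matrix product is also familiar from
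\cite{BC}. The algebraic tools are collected in the Appendix.

We write $A_d=\C[\xi_1^{\pm1},\ldots,\xi_d^{\pm1}]$ and $\xi_j=e^{i\theta_j}$, and
$B_d\subset A_d$ is the ring of real-valued trigonometric polynomials. A sum of
$L$ hermitian squares in $A_d$ is the same thing as a sum of $2L$ squares in $B_d$.

\section{Sums of squares and unitary extension: bivariate case}\label{sec:two}

In this section $(\xi_1,\xi_2)=(\zeta,w)$. Put $K=\C(\zeta)$ and
$\cK=K[w^{\pm1}]$, with the involution $*$ given by complex conjugation on $\T^2$.
The poles of an element of $\cK$ are the poles of its coefficients in
$\C\setminus\{0\}$. The elements without poles form $A_2$.

Let $\alpha\ne0$, $|\alpha|\ne1$, and put $\alpha'=1/\bar\alpha$ and
$\pi=\zeta-\alpha$. The least order at $\alpha$ of the coefficients defines the
$\pi$-adic topology on $\cK$. Let $\Gamma_r(\alpha)$ be the group of all
$U\in SL_r(\cK)$ with $U^*U=I$ and with no poles other than $\alpha,\alpha'$. We
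begin with two lemmas.

\begin{Lemma}\label{lem:dense}
The group $\Gamma_r(\alpha)$ is $\pi$-adically dense in $SL_r(\cK)$.
\end{Lemma}

\begin{proof}
The ring $\cK$ is Euclidean, so elementary matrices generate $SL_r(\cK)$. It
therefore suffices to show that the closure of $\Gamma_2(\alpha)$ contains
$e(c)=\bigl(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\bigr)$ for every
$c\in\cK$. The elements $c$ with this property form a closed additive group.
Conjugation by $\diag(u,1)$ shows that it is stable under multiplication by
$u^{\pm1}$, where $u$ is a constant of modulus one, $\zeta$, $w$, or
$\beta=(\zeta-\alpha)/(1-\bar\alpha\zeta)$. So it is a module over the dense
subring $\C[\zeta^{\pm1},w^{\pm1},\beta^{\pm1}]$ of $\cK$, and we only have to
treat $c=1$.

Fix $k\ge1$. Since $\alpha\ne\alpha'$, there is $b_0\in\C[\zeta^{\pm1}]$ with
$b_0\equiv1$ and $b_0^*\equiv0$ modulo $\pi^k$. Put $b=\varepsilon b_0$ with
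$\varepsilon>0$ small. The Fej\'er--Riesz lemma gives $a\in\C[\zeta^{\pm1}]$ with
$aa^*+bb^*=1$. With $D=\diag(i,-i)$ we have, modulo $\pi^k$,
$$
 U=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}\equiv
 \begin{pmatrix}a&\varepsilon\\0&a^{-1}\end{pmatrix},\qquad
 UDU^{-1}D^{-1}\equiv e(2\varepsilon a).
$$
Consider the classes $c\in\C[\zeta^{\pm1}]/(\pi^k)$ for which $e(c)$ lifts to a
unitary matrix of determinant one over $\C[\zeta^{\pm1}]$. By the same
conjugations, with $u$ constant or $u=\zeta$, they form an ideal. This ideal
contains the unit $2\varepsilon a$, hence it contains $1$.
\end{proof}

\begin{Lemma}\label{lem:poles}
Let $V=(u,W)$ be a square matrix over $\cK$ with $V^*=\adj V$ and $\det V\in A_2$.
Assume that $W$ has $r$ columns, and that $u$ is either absent or a column over
$A_2$ with $u^*u=1$. Then there is $U\in SL_r(\cK)$ with $U^*U=I$ such that $WU$
has entries in $A_2$.
\end{Lemma}

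\begin{proof}
We have $V^*V=(\det V)I$. Hence $u^*W=0$, and $V$ is bounded on $\T^2$, so it has
no pole on $\T$. Let $\alpha$ be a pole of $V$.

We first use the column reduction of two-dimensional system theory \cite{MLK}.
Choose $k$ so that $W_0=\pi^kW$ is regular at $\alpha$. Then $\det(u,W_0)$
vanishes at $\alpha$ to order at least $kr$. Suppose that $W_j$ is regular at
$\alpha$, that $u^*W_j=0$, and that $\det(u,W_j)$ vanishes at $\alpha$. There is a
linear relation between the columns of $(u,W_j)$ at $\zeta=\alpha$, and
multiplication by $u^*$ shows that it does not involve $u$. As $\C[w^{\pm1}]$ is a
principal ideal domain, there is $G_j\in SL_r(\C[w^{\pm1}])$ such that the first
column of $W_jG_j$ vanishes at $\alpha$. Then
$W_{j+1}=W_jG_j\diag(\pi^{-1},1,\ldots,1)$ is regular at $\alpha$. After $kr$ steps
we have found $G\in SL_r(\cK)$ with $WG$ regular at $\alpha$.

By Lemma \ref{lem:dense} there is $U\in\Gamma_r(\alpha)$ so close to $G$ that $WU$
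is regular at $\alpha$. The matrix $V_1=(u,WU)$ satisfies the hypotheses again.
Since $V_1^*=\adj V_1$ is regular at $\alpha$, the matrix $V_1$ is also regular at
$\alpha'$. No new pole has appeared, so induction on the number of poles finishes
the proof.
\end{proof}

\begin{Theorem}\label{th:two}
Every $f\in A_2$ with $f\ge0$ on $\T^2$ has the form $f=|a|^2+|b|^2$ with
$a,b\in A_2$.
\end{Theorem}

\begin{proof}
Substitute $\zeta=\frac{1+is}{1-is}$ and $w=\frac{1+it}{1-it}$. If $f$ has degree
$k$ in $w$, then $F=(1+t^2)^kf$ is a non-negative element of $\R(s)[t]$ of degree
at most $2k$. By the theorems of Artin, Pfister and Cassels (subsection
\ref{sub:classical}), $F=F_1^2+\cdots+F_4^2$ with $F_j\in\R(s)[t]$. Leading terms
cannot cancel, so $\deg F_j\le k$. Therefore
$$
 a=\frac{F_1+iF_2}{(1-it)^k},\qquad b=\frac{F_3+iF_4}{(1-it)^k}
$$
belong to $K[w]$. The matrix
$V=\bigl(\begin{smallmatrix}a&-b^*\\b&a^*\end{smallmatrix}\bigr)$ satisfies
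$V^*=\adj V$ and $\det V=f$. Lemma \ref{lem:poles} gives a matrix $VU$ over $A_2$
with $(VU)^*VU=fI$. Its first column is the required pair.
\end{proof}

\begin{Theorem}\label{th:ext}
Every $n\times l$ matrix $u$ over $A_2$ with $u^*u=I_l$ consists of the first $l$
columns of a unitary $n\times n$ matrix over $A_2$.
\end{Theorem}

\begin{proof}
By induction on $l$ we may assume $l=1$ and $n\ge2$. The univariate algorithm of
\cite{LLS} works over the field $K$, as follows. Up to a power of $w$ we have
$u=u_0+u_1w+\cdots+u_kw^k$ with $u_j\in K^n$ and $u_k\ne0$. If $k>0$, then
$u_k^*u_0=0$. With $P=u_ku_k^*/(u_k^*u_k)$, the unitary matrix $I-P+w^{-1}P$ maps
$u$ to a polynomial in $w$ of lower degree. So a unitary matrix over $\cK$ carries
$u$ to $u(\zeta,1)$. The same procedure in the variable $\zeta$ carries
$u(\zeta,1)$ to a constant unit vector.

Hence there is a unitary matrix $V=(u,W)$ over $\cK$. Dividing its last column by
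$\det V$, we achieve $\det V=1$. Then $V^*=\adj V$, and Lemma \ref{lem:poles}
applies.
\end{proof}

\begin{Theorem}\label{th:bivariate}
Let $d=2$ and $p\in\cS$. Then $L(p)\le2$ and $N(p)=m-1+L(p)$.
\end{Theorem}

\begin{proof}
The first claim is Theorem \ref{th:two}. If $f=h^*h$ with $h\in A_2^L$, extend the
unit vector $\binom{f_p}{h}$ to a unitary matrix. Its first $m$ rows have the form
$(f_p,U)$, where $U$ solves \eqref{eq:UEP} with $N=m-1+L$. Conversely, if $U$
solves \eqref{eq:UEP}, then $(f_p,U)$ has orthonormal rows and extends to a
unitary matrix of size $N+1$. The first column of this matrix shows that
$L(p)\le N+1-m$.
\end{proof}

\begin{Remark}
The case $f=0$ shows that every bivariate orthonormal scaling function with a
finite mask has an orthonormal wavelet basis with $m-1$ compactly supported
generators.

There is also a consequence for transfer functions. Let $d=2$, $p\in\cS$, and let
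$f_p$ be analytic. Multiplying $h$ by a monomial, we get a polynomial map $q_0$
with two components such that $(f_p,q_0)$ is inner. By the theorems of Ando and
Cole--Wermer \cite[Section 5]{CPSS2}, it has a polynomial Agler decomposition. So
for $d=2$ the conclusion of \cite[Theorem 4.2]{CPSS2} holds with $q_0$ of length
two, whatever the size of the mask and the signs of its coefficients.
\end{Remark}

\section{Strictly positive trigonometric polynomials}\label{sec:pos}

We now work with real squares, and write $\ip xy=x^Ty$ and $q(x)=x^Tx$. A vector is
\emph{unimodular} if its entries generate the unit ideal. Our goal is the
statement
\begin{center}
$(P_d)$\quad every strictly positive $f\in B_d$ is a sum of $2^d$ squares in $B_d$.
\end{center}
It holds for $d=1$ by the Fej\'er--Riesz lemma and for $d=2$ by Theorem
\ref{th:two}. In the three lemmas below, $d\ge3$ and $(P_{d-1})$ is assumed. We put
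$$
 B=B_d,\qquad B'=B_{d-1},\qquad n=2^d,\qquad \nu=2^{d-1}.
$$

\subsection{A denominator in $d-1$ variables}

Let $R$ be the localization of $B'$ at all strictly positive elements. An element
of $R$ is a unit if and only if it has no zero on $\T^{d-1}$.

\begin{Lemma}\label{lem:J}
Let $F\in B'[t]$ be of positive degree and strictly positive on
$\T^{d-1}\times\R$, with strictly positive leading coefficient. Then there is a
$\nu\times\nu$ matrix $J$ over $\Lambda=R[t]/(F)$ with $J^TJ=-I$.
\end{Lemma}

\begin{proof}
The set
$$
 Y=\{(\xi',t)\in\T^{d-1}\times\C:\ F(\xi',t)=0,\ \operatorname{Im}t>0\}
$$
is compact and semialgebraic of dimension $d-1$, hence triangulable. An element of
$\Lambda$ without zeros on $Y$ has none on the conjugate set either. Its norm in
$R$ is then a unit, so the element itself is a unit.

Moreover, $\Lambda$ has dense image in $C(Y,\C)$. Indeed, a continuous function
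agrees with a real polynomial in $t$ on any given fibre of $Y\to\T^{d-1}$, since
the fibre is a finite subset of the upper half-plane. By compactness the two are
close on all nearby fibres. Combine finitely many such polynomials by a partition
of unity on $\T^{d-1}$, and approximate the partition by elements of $B'$.

The algebra $B'[t]/(F)$ has dimension at most $d-1$ and no real point. By
Corollary \ref{cor:level} there is a unimodular $x\in\Lambda^n$ with $q(x)=0$. It
maps $Y$ to the cone $\{y\in\C^n\setminus\{0\}:q(y)=0\}$. This cone is a homogeneous
space of $SO_n(\C)$ and is homotopy equivalent to the manifold of orthonormal
$2$-frames in $\R^n$, which is $(n-3)$-connected. As $d-1\le n-3$, the map $x$ is
homotopic to the constant $x^0=(1,\ldots,1,i,\ldots,i)^T$, with $\nu$ entries of
each kind.

Lifting the homotopy, we get $g:Y\to SO_n(\C)$, homotopic to the constant $I$, with
$gx=x^0$. So $g$ is a finite product of maps close to $I$. Each factor is a Cayley
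transform $(I+S)(I-S)^{-1}$ with $S$ continuous, skew-symmetric and small.
Approximate each $S$ by a skew-symmetric matrix over $\Lambda$. Then $\det(I-S)$ is
a unit, and we obtain an element of $O_n(\Lambda)$ close to $g$. We may therefore
assume that $x$ is uniformly as close to $x^0$ as we wish. In particular, every
non-empty sum of squares $x_j^2$ taken from one half of the coordinates is a unit.

Now Pfister's doubling formula applies. If square matrices satisfy $G^TG=aI$ and
$H^TH=bI$ with units $a,b$, then
$$
 W=\begin{pmatrix}G&-a^{-1}GH^TG\\H&G\end{pmatrix}
 \quad\text{satisfies}\quad W^TW=(a+b)I .
$$
Starting from the $1\times1$ matrices $(x_j)$, we get $\nu\times\nu$ matrices
$W_\pm$ with $W_\pm^TW_\pm=\pm(x_1^2+\cdots+x_\nu^2)I$. Take $J=W_-W_+^{-1}$.
\end{proof}

\begin{Lemma}\label{lem:den}
For every strictly positive $f\in B$ there are a strictly positive $\delta\in B'$
and a unimodular $v\in B[1/\delta]^n$ with $q(v)=f$.
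\end{Lemma}

\begin{proof}
Let $k>0$ be even and at least the degree of $f$ in $\theta_d$. With
$t=\tan(\theta_d/2)$, the polynomial $F=(1+t^2)^kf\in B'[t]$ has degree $2k$ and
leading coefficient $c=f(\cdot,-1)>0$. Take $J$ from Lemma \ref{lem:J} and put
$$
 \cL=\{(y,Jy):y\in\Lambda^\nu\}\subset\Lambda^n,\qquad
 \cP=\{y\in R[t]^n:\deg y<k\}.
$$
Both are free $R$-modules of rank $kn$, and $q$ vanishes on $\cL$.

The natural map $\cL\oplus\cP\to\Lambda^n$ is injective after specialization at any
$\xi'\in\T^{d-1}$. Indeed, if $y\in\R[t]^n$ has degree less than $k$ and
$F(\xi',\cdot)$ divides $q(y)$, then $y=0$. So the determinant of this map is a unit
of $R$, and $\Lambda^n=\cL\oplus\cP$.

Consequently there is an $n\times n$ matrix $X=t^kI+(\text{lower terms})$ over
$R[t]$ whose columns lie in $\cL$ modulo $F$. Then $F$ divides $X^TX$, and
comparison of leading terms gives
\begin{equation}\label{eq:X}
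 X^TX=XX^T=c^{-1}F\,I .
\end{equation}
Every $y\in R[t]^n$ can be written as $Xy_1+y_2$ with $y_2\in\cP$. Hence the columns
of $X$ generate $\cL$, and $X$ has rank $\nu$ under every homomorphism from
$\Lambda$ to a field.

By $(P_{d-1})$ we have $c=q(x)$ with $x\in(B')^n$. Put $v=(1+t^2)^{-k/2}Xx$. Its
entries are forms of even degree $k$ in $\cos(\theta_d/2)$ and $\sin(\theta_d/2)$,
so they lie in $B\otimes_{B'}R$. By \eqref{eq:X}, $q(v)=f$.

Suppose that $v$ vanishes in a residue field of $B\otimes_{B'}R$. Then $f=0$ there.
As $c$ is a unit, this forces $1+\cos\theta_d\ne0$. So
$t=\sin\theta_d/(1+\cos\theta_d)$ is defined in this field, with $F=0$ and $Xx=0$.
Since $X$ has rank $n/2$ and $XX^T=0$, its kernel is the image of $X^T$, on which
$q$ vanishes. This contradicts $q(x)=c$. Thus $v$ is unimodular. Let $\delta$ be a
common denominator of $v$ and of a vector $v'$ with $\ip v{v'}=1$.
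\end{proof}

\subsection{Removal of the denominator}

We use the Eichler transformations $E(e,w)$ and the groups $\cE(e,e')$ of
subsection \ref{sub:quad}. A hat denotes $\delta$-adic completion. The $n$
coordinates are split into two blocks of length $\nu$.

\begin{Lemma}\label{lem:approx}
Let $\delta=q(a)$ with $a\in(B')^\nu$ unimodular. Let $(e_1,e_1')$ be a hyperbolic
pair over $\wh{B'}$ supported in the first block. Then the subgroup
$\cE(e_1,e_1')$ of $O_n(\wh B[1/\delta])$ lies in the closure $\ol\Gamma$ of
$\Gamma=O_n(B[1/\delta])$.
\end{Lemma}

\begin{proof}
The additive span of $O_\nu(\R)$ is the full matrix ring $M_\nu(\R)$. So, for any
$\R$-algebra $C$, the additive span of $O_\nu(C)$ is the matrix ring over the
subring generated by the entries of all orthogonal matrices. Plane rotations have
the entries $\cos\theta_j$ and $\sin\theta_j$. The reflection $I-2aa^T/\delta$
supplies all $a_ia_j/\delta$, and hence $1/\delta$. Thus
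\begin{equation}\label{eq:span}
 O_\nu(C)\text{ spans }M_\nu(C)\text{ additively, for }C=B\text{ and }C=B[1/\delta].
\end{equation}

Let $e$ be an isotropic vector over $\wh{B'}$ supported in one block. We claim that
\begin{equation}\label{eq:claim}
 E(e,w)\in\ol\Gamma\quad\text{for all $w$ over $\wh B[1/\delta]$ supported in the
 other block.}
\end{equation}
Fix $j\ge1$ and choose $\tilde e\in(B')^\nu$ with $\tilde e\equiv e$ modulo
$\delta^j$. For small $\varepsilon>0$, the statement $(P_{d-1})$ gives
$b\in(B')^\nu$ with $q(b)=1-\varepsilon^2q(\tilde e)$. Place $b$ in the other block.
Then $u_\pm=b\pm\varepsilon\tilde e$ are unit vectors, so
$\rho_\pm=I-2u_\pm u_\pm^T$ lie in $O_n(B)$. Modulo $\delta^j$ we have
$q(b)\equiv\ip{u_+}{u_-}\equiv1$, and therefore
$$
 \rho_+\rho_-\equiv I-4\varepsilon\,be^T+4\varepsilon\,eb^T-8\varepsilon^2ee^T
 \equiv E(e,-4\varepsilon b).
$$
Consider the vectors $w\in(B/\delta^j)^\nu$ for which $E(e,w)$ lifts to $O_n(B)$. By
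\eqref{eq:rules} they form an additive group that is stable under $O_\nu(B)$, hence
under $M_\nu(B)$ by \eqref{eq:span}. It contains the unimodular vector
$-4\varepsilon b$, so it is all of $(B/\delta^j)^\nu$. As $j$ was arbitrary,
\eqref{eq:claim} holds for $w\in\wh B^\nu$. The set of all $w$ satisfying
\eqref{eq:claim} is likewise an additive group stable under $O_\nu(B[1/\delta])$.
By \eqref{eq:span} it is stable under division by $\delta$. This proves the claim.

Finally, let $w$ lie in the first block and be orthogonal to $e_1,e_1'$. Let
$(e_2,e_2')$ be the copy of $(e_1,e_1')$ in the second block. Then
$$
 E(e_2,w)\,E(e_1,e_2')\,E(e_2,w)^{-1}
 =E(e_1,w)\,E\bigl(e_1,\,e_2'-\tfrac12q(w)e_2\bigr).
$$
All factors other than $E(e_1,w)$ lie in $\ol\Gamma$ by \eqref{eq:claim}, so
$E(e_1,w)$ does too. The same argument applies to $e_1'$. By additivity in $w$, all
generators of $\cE(e_1,e_1')$ lie in $\ol\Gamma$.
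\end{proof}

\begin{Theorem}\label{th:pos}
For every $d\ge1$, a strictly positive trigonometric polynomial $f$ on $\T^d$ is a
sum of $2^{d-1}$ hermitian squares of trigonometric polynomials. If $d\ge3$, then
$f=q(v)$ with a unimodular $v\in B_d^{2^d}$.
\end{Theorem}

\begin{proof}
Let $d\ge3$, assume $(P_{d-1})$, and take $\delta$ and $v$ from Lemma
\ref{lem:den}.

We first enlarge $\delta$. The algebra $B'/(\delta)$ has dimension at most $d-2$ and
no real point. By Corollary \ref{cor:level} there is $a_0\in(B')^\nu$ that is
unimodular and isotropic modulo $\delta$. As $d-1<\nu$, the values of
$-a_0/\delta$ at the complex points of $B'[1/\delta]$ lie in a proper algebraic
subset of $\C^\nu$. Choose $c\in\R^\nu$ outside this subset. Then $a=a_0+\delta c$
has no complex zero, so it is unimodular, and $q(a)$ is a strictly positive
multiple of $\delta$. Replace $\delta$ by $q(a)$. Now $a$ is unimodular and
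isotropic modulo $\delta$, so it yields a hyperbolic pair $(e_1,e_1')$ over
$\wh{B'}$ in the first block. Let $H_1$ be its span.

Next we show that $H_1^\perp\subset\wh{B'}^{\,n}$ contains an orthogonal sum of $d$
hyperbolic planes. Hyperbolic pairs lift, so it suffices to work over
$C=B'/(\delta)$.

Let $d\ge4$. Over every residue field of $C$ the form $q$ is hyperbolic by
Corollary \ref{cor:level}, so $H_1^\perp$ has Witt index $2^{d-1}-1$. After at most
$d-1$ planes have been split off, the index is still at least $2^{d-1}-d\ge d-1$.
Hence Lemma \ref{lem:split} can be applied $d$ times, with $s=d-2$.

Let $d=3$. For a large constant $\lambda$, the function $\lambda\delta-1$ is a sum
of four squares in $B'$. Thus $-1$ is the norm of a quaternion over $C$.
Multiplication by this quaternion shows that $(C^4,q)\cong(C^4,-q)$, so $(C^8,q)$
is a sum of four hyperbolic planes. By Lemma \ref{lem:trans}, an isometry carries
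$e_1$ to a member of one of these four hyperbolic pairs. Hence
$H_1^\perp\cong e_1^\perp/Ce_1$ is a sum of three hyperbolic planes.

The ring $\wh B[1/\delta]$ has dimension at most $d-1$, and we have found $d+1$
hyperbolic planes. Lemma \ref{lem:trans} gives $\gamma\in\cE(e_1,e_1')$ with
$$
 \gamma v=e_1+\tfrac12fe_1'\in\wh B^n .
$$
By Lemma \ref{lem:approx} there is $\gamma'\in O_n(B[1/\delta])$ with
$\gamma'v-\gamma v\in\delta\wh B^n$. By \eqref{eq:patch}, $\gamma'v\in B^n$. This
vector satisfies $q(\gamma'v)=f$. It is unimodular over $B[1/\delta]$ and modulo
$\delta$, hence over $B$.
\end{proof}

\section{Bounds on the number of frame generators}\label{sec:bounds}

\subsection{Non-degenerate zeros}

The function $f$ in \eqref{eq:f} always vanishes at $(1,\ldots,1)$, so Theorem
\ref{th:pos} does not apply to it directly. We call a zero of $f\ge0$
\emph{non-degenerate} if the Hessian there is positive definite.

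\begin{Proposition}\label{prop:zeros}
Let $f\in B_d$ be non-negative with only non-degenerate zeros. Let
$\mathfrak a\subset B_d$ be the ideal of its finite zero set $Z\subset\T^d$.
\begin{description}
\item[$(i)$] We have $f=q(v)$ for a vector $v$ over $B_d$ with at most $2^{d+1}-1$
entries, and these entries generate $\mathfrak a$.
\item[$(ii)$] The function $f$ is a sum of $2^d+(d+1)(d+2)$ squares in $B_d$.
\end{description}
\end{Proposition}

\begin{proof}
Proof of $(i)$: For $d=1$, write $f=|a|^2$ with a polynomial $a$ that has no zeros
in the open unit disk. The common zeros of $a$ and $a^*$ are the points of $Z$, and
they are simple. So the real and imaginary parts of $a$ generate $\mathfrak a$.

Let $d\ge2$. Choose a positive even number of distinct angles $\tau_j$ modulo
$2\pi$ such that the slices $\theta_d=\tau_j$ cover $Z$, and put
$$
 y=\tfrac12\prod_j\sin\frac{\theta_d-\tau_j}2\in B_d .
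$$
Restriction to the slices identifies $B_d/(y)$ with a product of copies of
$B_{d-1}$. By induction there is a vector $h$ of length $2^d-1$ with $q(h)\equiv f$
modulo $y$, whose entries together with $y$ generate $\mathfrak a$. Both properties
persist when we add to $h$ a vector divisible by $y$.

At each point of $Z$, consider the direction orthogonal to the slice with respect
to the Hessian of $f$. The derivative of $y$ in this direction is non-zero, so we
can arrange that the derivative of $h$ in this direction vanishes. Then, at each
point of $Z$,
\begin{equation}\label{eq:jet}
 f-q(h)=cy^2+\text{terms of order}\ge3,\qquad\text{with some }c>0 .
\end{equation}
Write $f-q(h)=yg_0$. By \eqref{eq:jet}, the restriction of $g_0$ to the slices
vanishes to second order on $Z$. So $g_0\in\mathfrak a^2+(y)$, and
$g_0\equiv2\ip h{h_1}$ modulo $y$ for a vector $h_1$ with entries in $\mathfrak a$.
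Replace $h$ by $h+yh_1$. This preserves \eqref{eq:jet} and gives $f-q(h)=y^2g$ with
$g\in B_d$ and $g>0$ on $Z$.

By compactness there is an integer $k\ge1$ with $2kf+g>0$ on $\T^d$. Put
$\rho=(1-y^2)^{2k}$. Then $f-\rho\,q(h)=y^2f_1$, where
$$
 f_1=f\sum_{j=0}^{2k-1}(1-y^2)^j+\rho g\ \ge\ \rho\,(2kf+g)\ >\ 0 .
$$
If $d\ge3$, Theorem \ref{th:pos} gives $f_1=q(x)$ with $x$ unimodular of length
$2^d$. If $d=2$, we get such an $x$ of length $5$ by applying Theorem \ref{th:two}
to $f_1-\varepsilon^2$; in this case $h$ can be taken of length $2$. In both cases
$v=((1-y^2)^kh,\ yx)$ has the required properties.

Proof of $(ii)$: Put $\kappa=d+1$. By Forster's theorem, $\mathfrak a$ is generated
by the entries of a vector $\ell$ of length $\kappa$. With $v$ from $(i)$, write
$v=G\ell$ and $\ell=Hv$. For small $\varepsilon>0$,
$$
 f=\ell^TP\ell,\qquad P=2\varepsilon I+G^T(I-2\varepsilon H^TH)G\ \ge\ 2\varepsilon I .
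$$

Let $\Delta$ be any symmetric $\kappa\times\kappa$ matrix over $B_d$. Solving row by
row, we find an upper triangular matrix $Q_1$ with unit diagonal such that
$\Delta-Q_1^TQ_1$ is diagonal. Write this difference as
$r_0I+\sum_{j=1}^{\kappa-1}2r_jD_j$, where $D_j$ changes the sign of the $j$-th
coordinate. Since $2r_jD_j=(I+r_jD_j)^2-(1+r_j^2)I$, we obtain
$$
 \Delta=Q^TQ-\sigma I,
$$
where $Q$ has $\kappa^2$ rows and $\sigma$ is a universal polynomial in the entries
of $\Delta$. In particular $|\sigma|\le c_d$, for a constant $c_d$, if these entries
are bounded by $1$.

Choose $\eta>0$ with $\eta^2c_d<\varepsilon$. Approximating the continuous square
root of $P-\varepsilon I$ by a matrix $Q_0$ over $B_d$, we get
$P=Q_0^TQ_0+\varepsilon I+\eta^2\Delta$ with the entries of $\Delta$ bounded by $1$.
Thus
$$
 f=q(Q_0\ell)+q(\eta Q\ell)+(\varepsilon-\eta^2\sigma)\,q(\ell).
$$
The first two terms contain $\kappa+\kappa^2$ squares. The factor
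$\varepsilon-\eta^2\sigma$ is a sum of $2^d$ squares by Theorem \ref{th:pos}. By the
Hurwitz--Radon identity, so is the last term.
\end{proof}

\subsection{Masks with non-negative coefficients and box splines}

Put $\lambda_1=1$, $\lambda_2=2$, and
$\lambda_d=\min\{2^d,\ 2^{d-1}+\binom{d+2}2\}$ for $d\ge3$. By Theorem \ref{th:two}
and Proposition \ref{prop:zeros}, a non-negative $f\in B_d$ with only
non-degenerate zeros is a sum of $\lambda_d$ hermitian squares.

\begin{Theorem}\label{th:main}
Let the mask $p$ satisfy one of the following conditions.
\begin{description}
\item[$(i)$] $p\in\cS$, and all zeros of $f$ on $\T^d$ are non-degenerate.
\item[$(ii)$] $p$ has non-negative coefficients, and
$\tilde p_\chi(1,\ldots,1)=m^{-1}$ for all $\chi$.
\end{description}
Then $L(p)\le\lambda_d$ and $N(p)\le m+\lambda_d$.
\end{Theorem}

\begin{proof}
By \eqref{eq:LS} it suffices to bound $L(p)$, and case $(i)$ has just been noted.
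In case $(ii)$, write $\tilde p_\chi=\sum_\alpha p_{\chi,\alpha}\xi^\alpha$. Then
\begin{equation}\label{eq:nonneg}
 f=m\sum_\chi\bigl(m^{-2}-|\tilde p_\chi|^2\bigr)
 =\frac m2\sum_{\chi,\alpha,\beta}p_{\chi,\alpha}p_{\chi,\beta}\,
 |1-\xi^{\alpha-\beta}|^2 .
\end{equation}
Assume $f\ne0$. Let $\gamma_1,\ldots,\gamma_s$, where $s\le d$, be a basis of the
lattice generated by the differences $\alpha-\beta$ that occur with a positive
weight. Regard $f$ as a trigonometric polynomial on $\T^s$ in the variables
$\xi^{\gamma_1},\ldots,\xi^{\gamma_s}$. The exponents in \eqref{eq:nonneg} now
generate $\Z^s$. So $(1,\ldots,1)$ is the only zero, and it is non-degenerate. Hence
$L(p)\le\lambda_s\le\lambda_d$.
\end{proof}

Finiteness of $L(p)$ in these two cases is known from \cite{CPSS1} and \cite{CPSS2}.
The normalization in $(ii)$ is the sum rule of order one, which every $p\in\cS$
satisfies.

\begin{Corollary}\label{cor:box}
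Let $M=2I$ and $p=\prod_{j=1}^r\bigl(\frac{1+z^{\beta_j}}2\bigr)^{\ell_j}$, where
$\ell_j\ge1$ and the directions $\beta_j\in\Z^d$ span $\Z^d$ modulo $2\Z^d$. Then
$$
 N(p)\le2^d+\lambda_d\le2^{d+1},\qquad\text{and}\qquad N(p)\le5\ \text{ if }d=2 .
$$
\end{Corollary}

\begin{proof}
The coefficients of $p$ are non-negative. By the spanning condition, $p$ vanishes
at all points of $\{\pm1\}^d$ other than $(1,\ldots,1)$, which means that
$\tilde p_\chi(1,\ldots,1)=2^{-d}$. Apply Theorems \ref{th:main} and
\ref{th:bivariate}.
\end{proof}

\subsection{Lower bounds}

\begin{Proposition}\label{prop:lower}
\begin{description}
\item[$(i)$] If $p\in\cS$ and $f$ has exactly one zero on $\T^d$, which is
non-degenerate, then $N(p)\ge m+\lfloor d/2\rfloor$.
\item[$(ii)$] For $d\ge3$ and every $M$, the number $N(p)$ is unbounded on
$\cS_{\rm sos}$.
\end{description}
\end{Proposition}

\begin{proof}
Let $U$ solve \eqref{eq:UEP}. The kernel of $(f_p,U)$ is a real analytic complex
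vector bundle of rank $k=N+1-m$ on $\T^d$. It is stably trivial, so its Chern
classes vanish. The orthogonal projection of the first coordinate vector is a
section $s$ of this bundle with $\|s\|^2=f$. Hence $f$ is locally a sum of $2k$
squares of real analytic functions.

In case $(i)$, the derivative of $s$ at its zero is injective, so $2k\ge d$. If
$2k=d$, the only zero of $s$ is transversal and the top Chern number is $\pm1$, a
contradiction. Thus $k\ge\lfloor d/2\rfloor+1$.

For $(ii)$, fix $l$. Sums of squares in $\R[x,y]$ have unbounded length
\cite{CDLR}. So there is a ternary form $F$ of positive degree that is a sum of
squares of forms, but not of $2l$ of them. Put
$g=\varepsilon F(\sin\theta_1,\sin\theta_2,\sin\theta_3)$ with $\varepsilon>0$ small,
and define $p$ by $\tilde p_\chi=(1-g)/m$ for all $\chi$. Then $f=g(2-g)$, so
$p\in\cS_{\rm sos}$ by Theorem \ref{th:pos}. The lowest Taylor term of $f$ at
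$\theta=0$ is $2\varepsilon F$, and it must be a sum of $2k$ squares of forms.
Therefore $k>l$.
\end{proof}

\begin{Example}
Let $p_0$ be the box spline mask whose directions are the $d$ unit vectors and
their sum. By \eqref{eq:nonneg}, its function $f_0$ is a positive multiple of
$\sum_{\beta\in\{0,1\}^d}|1-\xi^\beta|^2$. Let $p$ be any box spline mask containing
these directions. Then $|p|\le|p_0|$, so $f\ge f_0$, and Proposition
\ref{prop:lower}$(i)$ applies. Hence
$$
 2^d+\lfloor d/2\rfloor\ \le\ N(p)\ \le\ 2^d+\lambda_d
 =\bigl(\tfrac32+o(1)\bigr)2^d .
$$
For $d=2$ we get $N(p)=5$, for all multiplicities and any number of further
directions. So the bound $m+1$ of Theorem \ref{th:bivariate} is attained, and the
five generators of \cite[Example 4.7]{CPSS2} cannot be reduced to four.
\end{Example}

\begin{Remark}\label{rem:limits}
For $d\ge3$ a gap remains between the upper and lower bounds. We have not been able
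to replace $\lambda_d$ in Theorem \ref{th:main} by the number $2^{d-1}$ of Theorem
\ref{th:pos}. For $d\ge3$ we also do not claim that the short vector $h$ makes
$(f_p,h)$ a Schur--Agler function.

Our proofs give no bound on the supports of the generators. In Theorem
\ref{th:two}, no degree bound in terms of $\deg f$ exists, even if more squares are
allowed \cite{Sch05}.

As in \cite{CPSS2}, the wavelet masks may have complex coefficients. If $p$ has real
coefficients, write $h_j=h_j'+ih_j''$, where $h_j'$ and $h_j''$ have real
coefficients. Then $f=\sum_j(|h_j'|^2+|h_j''|^2)$, so $m+2L(p)$ real generators
suffice.
\end{Remark}

\section{Appendix: Quadratic forms over rings}

\subsection{Classical results}\label{sub:classical}

We use the following theorems. For the first four see \cite{Lam}.
\begin{description}
\item[Artin, Lang.] A non-negative real rational function is a sum of squares of
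rational functions. If a finitely generated $\R$-algebra has no real point, then
$-1$ is a sum of squares in each of its residue fields.
\item[Pfister.] In a field of transcendence degree at most $s$ over $\R$, every sum
of squares is a sum of $2^s$ squares. If the form $x_1^2+\cdots+x_{2^j}^2$ is
isotropic over a field of characteristic zero, then it is hyperbolic.
\item[Cassels.] Let $K$ be a field of characteristic zero. An element of $K[t]$ that
is a sum of $l$ squares in $K(t)$ is a sum of $l$ squares in $K[t]$.
\item[Hurwitz, Radon.] The product of a sum of $d+1$ squares and a sum of $2^d$
squares is a sum of $2^d$ squares of real bilinear forms.
\item[Forster \cite{Forster}.] Let $C$ be noetherian. A finitely generated
$C$-module has $\kappa$ generators if its localization at each prime $\mathfrak p$
has $\kappa-\dim C/\mathfrak p$ generators.
\item[Bass \cite{Bass68}.] Let $C$ be noetherian of dimension at most $s$. If
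$(a_1,\ldots,a_k,b)$ is unimodular and $k\ge s+1$, then some vector
$(a_j+c_jb)_{j\le k}$ is unimodular. Elementary matrices act transitively on the
unimodular vectors of any given length $\ge s+2$.
\end{description}

\subsection{Quadratic spaces}\label{sub:quad}

Let $C$ be a noetherian $\R$-algebra. A \emph{quadratic space} is a finitely
generated projective module $V$ with a non-singular symmetric bilinear form; we put
$q(v)=\ip vv$. A vector $v$ is unimodular if $\ip vV=C$, and isotropic if $q(v)=0$. A
\emph{hyperbolic pair} consists of isotropic vectors $e,e'$ with $\ip e{e'}=1$. Its
span, a hyperbolic plane, is an orthogonal summand. A unimodular isotropic vector $e$
belongs to such a pair: if $\ip ey=1$, take $e'=y-\frac12q(y)e$.

For isotropic $e$ and $w\perp e$, the \emph{Eichler transformation}
$$
 E(e,w)v=v+\ip ev\,w-\ip wv\,e-\tfrac12q(w)\ip ev\,e
$$
is an isometry. For $c\in C$ and every isometry $\gamma$,
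\begin{equation}\label{eq:rules}
\begin{gathered}
 E(e,w+w')=E(e,w)E(e,w'),\qquad E(e,ce)=I,\\
 \gamma E(e,w)\gamma^{-1}=E(\gamma e,\gamma w).
\end{gathered}
\end{equation}
For a hyperbolic pair, $\cE(e,e')$ is the group generated by all $E(e,w)$ and
$E(e',w)$ with $w\perp e,e'$.

Let $\delta\in C$ be a non-zero-divisor and $\wh C$ the $\delta$-adic completion. The
sets $\delta^j\wh C$ define a ring topology on $\wh C[1/\delta]$, in which
$C[1/\delta]$ has dense image. Since $\delta$ lies in every maximal ideal of $\wh C$,
we have $\dim\wh C[1/\delta]\le\dim C-1$. Since $C/\delta^j=\wh C/\delta^j$,
\begin{equation}\label{eq:patch}
 \text{an element of $C[1/\delta]$ whose image lies in $\wh C$ belongs to $C$.}
\end{equation}
Unimodular isotropic vectors, and hence hyperbolic pairs, lift modulo nilpotent
ideals and from $C/\delta$ to $\wh C$. Indeed, if $\ip xy=1$, the Newton step
$x\mapsto x-\frac12q(x)y$ replaces $q(x)$ by $\frac14q(x)^2q(y)$.

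The next lemma is a form of the transitivity theorems of Roy \cite{Roy} and Bass
\cite{Bass73}. We include a proof because the precise group matters to us.

\begin{Lemma}\label{lem:trans}
Let $\dim C\le s$ and $V=H_1\perp\cdots\perp H_r\perp V_0$, where $r\ge s+2$ and
$H_j$ is spanned by a hyperbolic pair $(e_j,e_j')$. Then $\cE=\cE(e_1,e_1')$ carries
every unimodular $v\in V$ to $e_1+\frac12q(v)e_1'$.
\end{Lemma}

\begin{proof}
For $j\ge2$, the element $E(e_1,e_j')E(e_1',e_j)$ maps $e_1$ to $e_j$. By
\eqref{eq:rules}, $\cE$ contains all $E(e_j,w)$, and likewise all $E(e_j',w)$.

Write $v=\sum_j(x_je_j+y_je_j')+v_0$ with $v_0\in V_0$. It suffices to make
$x=(x_1,\ldots,x_r)$ unimodular. Indeed, the maps $E(e_j',ce_i)$ with $i\ne j$ act on
$x$ by elementary matrices, so Bass's theorem then lets us reach $x_1=1$. If $v'$ is
the component of $v$ in $H_1^\perp$, the map $E(e_1',-v')$ takes $v$ to
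$e_1+\frac12q(v)e_1'$.

We use induction on $s$, the zero ring being trivial. For $w\in H_r^\perp$, the map
$E(e_r,w)$ replaces $x_r$ by $x_r-\ip wv-\frac12q(w)y_r$. Let $w$ be a real linear
combination of finitely many generators of $H_r^\perp$. Modulo any prime, this
expression is a non-zero polynomial in the real coefficients, because $v$ is
unimodular. So we may assume that $x_r$ lies in no minimal prime.

Let $\mathfrak b$ be the ideal generated by $x_r,y_1,\ldots,y_{r-1}$ and
$\ip{v_0}{V_0}$. By Bass's theorem there are $c_j$ such that $(x_j+c_jy_r)_{j<r}$ is
unimodular modulo $\mathfrak b$. Apply $E(e_r,w)$ with
$w=(1-\lambda x_r)\sum_{j<r}c_je_j$ and $\lambda\in\R$. The ideal $\mathfrak b$ is
unchanged, and $(x_j)_{j<r}$ becomes unimodular modulo $\mathfrak b$. The coordinate
$x_r$ becomes $x_r-(1-\lambda x_r)\sum_{j<r}c_jy_j$, which lies in no minimal prime
for all but finitely many $\lambda$.

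Now the component of $v$ in $H_r^\perp$ is unimodular over $C/(x_r)$, a ring of
dimension at most $s-1$. Apply the induction hypothesis to $H_r^\perp$ over this
ring, and lift the Eichler transformations to $C$. They leave $x_r$ unchanged and
achieve $x_1\equiv1$ modulo $x_r$. So $x$ is unimodular.
\end{proof}

\begin{Lemma}\label{lem:split}
Let $\dim C\le s$, and let $V$ have Witt index at least $s+1$ over the residue field
of every prime of $C$. Then $V$ contains a unimodular isotropic vector.
\end{Lemma}

\begin{proof}
We use induction on $s$ and may assume that $C$ is reduced. Its total ring of
fractions is a product of residue fields. So there is a non-zero-divisor $\delta$
such that $V[1/\delta]$ contains $s+1$ orthogonal hyperbolic planes. Let $(e_1,e_1')$
span the first of them.

By induction, applied to $C/\delta$, and by lifting, $\wh V=V\otimes\wh C$ contains a
unimodular isotropic vector $\hat v$. Lemma \ref{lem:trans} over $\wh C[1/\delta]$
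gives $\hat v=\gamma e_1$, where $\gamma$ is a product of maps $E(e_1,w)$ and
$E(e_1',w)$. Approximate each $w$ by a vector of $V[1/\delta]$ orthogonal to
$e_1,e_1'$. We obtain an isometry $\gamma'$ of $V[1/\delta]$ with
$\gamma'e_1-\hat v\in\delta\wh V$. By \eqref{eq:patch}, the isotropic vector
$\gamma'e_1$ lies in $V$. It is unimodular over $C[1/\delta]$ and modulo $\delta$,
hence over $C$.
\end{proof}

Bounds of the following type go back to Mah\'e \cite{Mahe}.

\begin{Corollary}\label{cor:level}
Let $C$ be a finitely generated $\R$-algebra of dimension at most $s$ without real
points. The sum of $2^{s+1}$ squares is hyperbolic over every residue field of $C$,
and it has a unimodular isotropic vector over $C$.
\end{Corollary}

\begin{proof}
By the theorems of Artin--Lang and Pfister, $-1$ is a sum of $2^s$ squares in every
residue field. So the form is hyperbolic there, with Witt index $2^s\ge s+1$. Apply
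Lemma \ref{lem:split}.
\end{proof}

\end{document}
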